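\documentclass[conference,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Msf}{M^*_{\mathrm{sf}}}
\newcommand{\Xia}{\Xi_{\mathrm{a}}}
\newcommand{\Xic}{\Xi_{\mathrm{c}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{A Short Proof of the Square-Root Penalty for Common-Message Broadcasting with Stop Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit variable-length stop-feedback coding of a common message over a two-user broadcast channel whose components share their capacity and their optimal input distribution. Trillingsgaard, Yang, Durisi, and Popovski (2015) bounded the square-root term in the expansion of the maximum code size from both sides, and later determined it. We give a short proof of their 2015 theorem, in the sharp form with matching constants and a logarithmic remainder, for every error probability in $(0,1)$. Both directions reduce to computing the mean of the smaller of two information densities at a single deterministic time.
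\end{abstract}

\section{Introduction}
One message is to be delivered to two decoders through discrete memoryless channels $W_1$ and $W_2$. With a variable-length stop-feedback (VLSF) code, each decoder chooses when to decode and reports this to the encoder, and transmission ends with the second report. Let $\Msf(l,\epsilon)$ be the largest number of messages compatible with average blocklength $l$ and error probability $\epsilon$ at each decoder.

With only one decoder and capacity $C$, Polyanskiy, Poor, and Verd\'u~\cite{PPV11} proved that the logarithm of the maximum code size is $Cl/(1-\epsilon)+\cO(\log l)$. Trillingsgaard, Yang, Durisi, and Popovski~\cite{TYDP15} found that a second decoder can cost a term of order $\sqrt l$. Their main theorem~\cite[Th.~3]{TYDP15} concerns two channels with equal capacities and a unique common optimal input distribution. It states that, for all $\epsilon\in(0,1)$ and $\delta>0$,
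\begin{equation}\label{eq:source}
\frac{Cl}{1-\epsilon}-\Xia\sqrt l-\cO(l^{1/4+\delta})
\le \log\Msf(l,\epsilon)
\le \frac{Cl}{1-\epsilon}-\Xic\sqrt l+\cO(\log l),
\end{equation}
with constants $\Xia$ and $\Xic$ recalled in Section~\ref{sec:expansion}. The closest later work is~\cite{TYDP18}, by the same authors. It treats $K$ users and a wider class of channels, and its bounds agree to second order in the setting of~\eqref{eq:source} when the optimal input distribution has full support.

\subsubsection*{Contribution}
We prove that
\[
\log\Msf(l,\epsilon)=\frac{Cl}{1-\epsilon}-\Xia\sqrt l+\cO(\log l)
\]
and that $\Xic<\Xia$. Together these imply~\eqref{eq:source}. Credit for the tightness of the second-order term belongs to~\cite{TYDP18}; what we contribute is the proof. The more general channels of~\cite{TYDP18} are not considered here.

\subsubsection*{Proof techniques}
The converse bounds in~\cite{TYDP15,TYDP18} estimate, for every time $t$, the probability that both decoders have stopped. They maximize this estimate over input sequences and sum over $t$. In~\cite{TYDP18} the estimate involves running maxima of the information densities, and the sum is then optimized over allocations of the error probability. The achievability analysis in~\cite{TYDP15} uses renewal theory, a central limit theorem for randomly indexed sums, and a nonuniform refinement of that theorem.

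We work instead with the \emph{deficit}
\begin{equation}\label{eq:deficit}
R_t\triangleq Ct-\min_k S_{k,t}
=Ct-\tfrac12(S_{1,t}+S_{2,t})+\tfrac12|S_{1,t}-S_{2,t}|,
\end{equation}
where $S_{k,t}$ is the information density accumulated by decoder $k$ up to time $t$. Under random coding, $R_t$ is a submartingale, so its mean at the decoding time is at most its mean at a fixed deadline. For the converse, we pick a fixed time $n$ shortly before reliable decoding is possible and follow only the decoder that is behind at that time. This decoder has to make up $R_n$ at rate at most $C$. Decoding errors are then handled by the Cauchy--Schwarz inequality. In each direction, the normal approximation is used once, for a sum of fixed length.

The other ingredients are known. The coding scheme is that of~\cite{PPV11}, as adapted in~\cite{TYDP15}. The change of measure is of Verd\'u--Han type~\cite{VH94}; a version for stopping times, and the step of conditioning on the codeword, appear in~\cite{TYDP18}. Our auxiliary output law is a variant of the one in~\cite{TYDP15}. The treatment of atypical codewords follows the usual fixed-length argument (see~\cite[Lem.~7 and Prop.~8]{TT13}). All of these steps are proved below.

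\subsubsection*{Notation}
Logarithms are natural, $z^+\triangleq\max\{z,0\}$, and $\|\cdot\|$ is the $\ell_1$ norm. We write $\Phi$ for the standard normal distribution function and $\ind_A$ for the indicator of $A$. The index $k$ ranges over $\{1,2\}$. The letter $c$ stands for nonnegative constants that depend only on the channel and may differ from place to place. Constants in $\cO(\cdot)$ may also depend on $\epsilon$.

\section{System Model}
The channels $W_k$ have a finite input alphabet $\cX$ and finite output alphabets $\mathcal Y_k$, from which we discard letters that never occur. The broadcast channel is memoryless with transition law $W_1(y_1|x)W_2(y_2|x)$. As in~\cite[Th.~3]{TYDP15}, exactly one distribution $P^*$ maximizes both mutual informations $I(P,W_1)$ and $I(P,W_2)$, and both maxima equal $C$. We take $C>0$, since otherwise the constants in~\eqref{eq:source} are not all defined.

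Let $Q_k\triangleq P^*W_k$ be the optimal output distribution. The Kuhn--Tucker conditions~\cite[Th.~4.5.1]{Gallager} read
\begin{equation}\label{eq:kkt}
d_k(x)\triangleq D(W_k(\cdot|x)\,\|\,Q_k)\le C,\qquad\text{with equality if }P^*(x)>0.
\end{equation}
In particular, $Q_k$ is positive everywhere. For an input distribution $P$, put
\begin{equation}\label{eq:density}
Q_{k,P}\triangleq\tfrac12(PW_k+Q_k),\qquad
\imath_{k,P}(x;y)\triangleq\log\frac{W_k(y|x)}{Q_{k,P}(y)}.
\end{equation}
Because $Q_{k,P}\ge Q_k/2$, there is a constant $b$ such that $|\imath_{k,P}(x;y)|\le b$ for all $k$, all $P$, and all $(x,y)$ with $W_k(y|x)>0$. The usual information density is $\imath_k\triangleq\imath_{k,P^*}$. Let $V_k$ be the variance of $\imath_k(X;Y_k)$ for $X\sim P^*$, and set
\[
\theta\triangleq\sqrt{\frac{V_1+V_2}{2\pi}}.
\]
By~\eqref{eq:kkt}, the two information densities have conditional mean $C$ given $X$. They are also conditionally independent. Hence, for $X\sim P^*$,
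\begin{equation}\label{eq:var}
\Var[\imath_1(X;Y_1)-\imath_2(X;Y_2)]
=\sum_k\E\big[\Var[\imath_k(X;Y_k)\mid X]\big]=V_1+V_2 .
\end{equation}

\begin{definition}[\cite{TYDP15}]
In an $(l,M,\epsilon)$-VLSF code, all terminals share a random variable $U$ that takes at most three values. The message $J$ is uniform on $\{1,\dots,M\}$ and independent of $U$, and the input at time $t$ is $X_t=f_t(U,J)$. Decoder $k$ has a stopping time $\tau_k\ge0$ of the filtration $\sigma(U,Y_k^t)$ and outputs $\hat J_k=g_{k,\tau_k}(U,Y_k^{\tau_k})$. With $\tau\triangleq\max\{\tau_1,\tau_2\}$, the requirements are
\[
\E[\tau]\le l,\qquad \Pr[\hat J_k\ne J]\le\epsilon\quad(k=1,2).
\]
\end{definition}

Since the inputs do not depend on the outputs, we may regard both as defined for all times, including those after $\tau$.

Besides optional stopping and the inequalities of Pinsker and Ville, we use two classical facts. Let $B=\xi_1+\dots+\xi_n$ be a sum of independent random variables, with mean $\mu$ and variance $s^2$.
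\begin{enumerate}
\item \emph{Hoeffding's inequality}~\cite[Th.~2]{Hoeffding}. If $|\xi_i|\le b$ and $z\ge0$, then each of $\Pr[B\ge\mu+z]$ and $\Pr[B\le\mu-z]$ is at most $e^{-z^2/(2nb^2)}$. We abbreviate
\[
\eta(n,\gamma)\triangleq\exp\Big(-\frac{(\gamma-Cn)^2}{2nb^2}\Big).
\]
\item \emph{The mean central limit theorem}~\cite[Th.~1.1]{Goldstein}. If $s>0$, the distribution function $F$ of $(B-\mu)/s$ satisfies
\[
\int_{-\infty}^{\infty}|F(z)-\Phi(z)|\,dz\le s^{-3}\sum_i\E|\xi_i-\E\xi_i|^3 .
\]
\end{enumerate}
Suppose that $|\xi_i|\le2b$, so that $\sum_i\E|\xi_i-\E\xi_i|^3\le4bs^2$. The map $z\mapsto|\mu+sz|$ is $s$-Lipschitz, so the second fact shows that $\E|B|$ is within $4b$ of $\E|\mu+sZ|$, where $Z$ is standard normal. By symmetry and convexity, $\E|\mu+sZ|\ge\E|sZ|=s\sqrt{2/\pi}$. Therefore
\begin{equation}\label{eq:clt}
\tfrac12\E|B|\ge\frac{s}{\sqrt{2\pi}}-2b,
\qquad\text{and}\qquad
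\tfrac12\E|B|\le\frac{s}{\sqrt{2\pi}}+2b\quad\text{if }\mu=0 .
\end{equation}
Both bounds hold trivially when $s=0$.

\section{Main Results}
\subsection{Achievability bound}
\begin{theorem}\label{thm:ach}
Let $M$ and $n$ be positive integers, let $0<\gamma\le Cn$, and let $q\in[0,1]$. There is an $(l,M,\epsilon)$-VLSF code with
\[
Cl\le(1-q)(\gamma+\theta\sqrt n+3b),\qquad
\epsilon\le q+Me^{-\gamma}+\eta(n,\gamma).
\]
\end{theorem}
\begin{IEEEproof}
Draw $M$ codewords of length $n$ with i.i.d.\ $P^*$ symbols. Decoder $k$ stops as soon as the accumulated density $\imath_k$ of some codeword reaches $\gamma$, and outputs the smallest such index. If this has not happened by time $n$, it stops and outputs~$1$.

Let $S_{k,t}\triangleq\sum_{i\le t}\imath_k(X_i;Y_{k,i})$ be the density of the transmitted codeword. For any other codeword, the exponential of the density is a product of i.i.d.\ nonnegative factors of mean one. By Ville's inequality, it ever reaches $e^\gamma$ with probability at most $e^{-\gamma}$. So decoder $k$ errs with probability at most $Me^{-\gamma}+\Pr[S_{k,n}<\gamma]\le Me^{-\gamma}+\eta(n,\gamma)$.

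Let $T$ be the first $t\le n$ with $\min_kS_{k,t}\ge\gamma$, or $T=n$ if there is none. Then $\tau\le T$ and $\min_kS_{k,T}\le\gamma+b$. The deficit $R_t=\max_k(Ct-S_{k,t})$ is a maximum of two martingales, hence a submartingale. Thus
\[
C\,\E[T]=\E\big[\min_kS_{k,T}\big]+\E[R_T]\le\gamma+b+\E[R_n].
\]
By~\eqref{eq:deficit}, \eqref{eq:var}, and~\eqref{eq:clt}, we have $\E[R_n]=\frac12\E|S_{1,n}-S_{2,n}|\le\theta\sqrt n+2b$.

Use this scheme with probability $1-q$. Otherwise, let both decoders stop at time $0$ and output~$1$. The result is a mixture of finitely many deterministic codes that meets the stated bounds. To reduce the common randomness, minimize the average blocklength over nonnegative mixture weights, keeping their sum and the two error probabilities fixed. This linear program has three equality constraints, so it has an optimal vertex with at most three nonzero weights.
\end{IEEEproof}

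\subsection{Converse bound}
\begin{theorem}\label{thm:conv}
Let $n$ be a positive integer and let $Cn\le\gamma\le\frac32Cn-\theta\sqrt n$. Every $(l,M,\epsilon)$-VLSF code satisfies
\[
Cl\ge\Big(1-\epsilon-\frac{(n+1)^{|\cX|}e^\gamma}{M}-\eta(n,\gamma)\Big)(\gamma+\theta\sqrt n)-c .
\]
\end{theorem}
\begin{IEEEproof}
The proof is given in Section~\ref{sec:conv}.
\end{IEEEproof}

\subsection{Asymptotic expansion}\label{sec:expansion}
\begin{theorem}\label{thm:main}
Let $\epsilon\in(0,1)$ and $\Xia\triangleq\sqrt{(V_1+V_2)/(2\pi(1-\epsilon))}$. As $l\to\infty$,
\begin{equation}\label{eq:main}
\log\Msf(l,\epsilon)=\frac{Cl}{1-\epsilon}-\Xia\sqrt l+\cO(\log l).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Sections~\ref{sec:asconv} and~\ref{sec:asach} obtain the two inequalities by choosing the parameters in Theorems~\ref{thm:conv} and~\ref{thm:ach}.
\end{IEEEproof}

We now recall the constant $\Xic$ of~\cite{TYDP15}, which is defined for $V_1,V_2>0$. Let $V\triangleq\sqrt{V_1V_2}$ and $\varrho_k\triangleq(V_k/V_{3-k})^{1/4}$. Let $Z_1,Z_2$ be independent standard normal variables, let $H\triangleq\max_k\varrho_kZ_k$, and let $y$ solve $\prod_k\Phi(\varrho_ky)+\epsilon(1+\min_k\Phi(\varrho_ky))=1$. Then
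\begin{equation}\label{eq:xic}
\Xic\triangleq\sqrt{\frac{V}{(1-\epsilon)^3}}
\Big\{\E[\min\{y,H\}]-\epsilon\Big(2y-\min_k\E[\min\{y,\varrho_kZ_k\}]\Big)\Big\}.
\end{equation}

\begin{corollary}[{\cite[Th.~3]{TYDP15}}]
The bounds~\eqref{eq:source} hold for all $\epsilon\in(0,1)$ and $\delta>0$.
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{thm:main}, it suffices to show that $\Xic<\Xia$. Put $h\triangleq\E[\min\{y,H\}]$. Each expectation in~\eqref{eq:xic} is at most $y$, so the expression in large braces is at most
\[
h-\epsilon y\le(1-\epsilon)h<(1-\epsilon)\E[H].
\]
Since $\sqrt V\varrho_k=\sqrt{V_k}$, we have $\sqrt V\,\E[H]=\frac12\E|\sqrt{V_1}Z_1-\sqrt{V_2}Z_2|=\theta$. Hence $\Xic<\theta/\sqrt{1-\epsilon}=\Xia$.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:main} allows $P^*$ to vanish on some inputs, and it allows $V_k=0$. The square-root penalty is present for every $\epsilon\in(0,1)$ unless $V_1=V_2=0$.
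\end{remark}

\section{Proof of Theorem~\ref{thm:conv}}\label{sec:conv}
In Sections~\ref{sec:A}--\ref{sec:C} we fix a value $(u,j)$ of $(U,J)$ that has positive probability, and all probabilities and expectations are conditional on it. The codeword $x_1,x_2,\dots$ is then deterministic, all outputs $Y_{k,i}$ are independent, and $\E[\tau]<\infty$. Let $P$ be the type (empirical distribution) of $x_1,\dots,x_n$. For $t\ge n$, define
\[
S_{k,t}\triangleq\sum_{i=1}^n\imath_{k,P}(x_i;Y_{k,i})+\sum_{i=n+1}^t\imath_k(x_i;Y_{k,i}),
\]
and let $R_n$ be as in~\eqref{eq:deficit}. Put $\sigma_k\triangleq\max\{\tau_k,n\}$ and
\[
A_k\triangleq\{\tau_k>n,\ S_{k,\sigma_k}\ge\gamma\},\qquad
p_k\triangleq\Pr[A_k],\qquad G\triangleq A_1\cap A_2 .
\]
The event $A_k$ is determined by the outputs of channel $k$, so $A_1$ and $A_2$ are independent. We shall prove that
\begin{equation}\label{eq:key}
C\,\E[\tau]\ge\frac{p_1+p_2}{2}\,(\gamma+\theta\sqrt n)-c .
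\end{equation}
This bound is linear in $p_1$ and $p_2$, so it can be averaged over $(U,J)$, which we do in Section~\ref{sec:D}.

\subsection{The deficit at time $n$}\label{sec:A}
We claim that
\begin{equation}\label{eq:moments}
\Var[R_n]\le2nb^2,\qquad \E[R_n]\ge\theta\sqrt n-c .
\end{equation}
The first bound follows from
\[
\Big(\min_kS_{k,n}-\min_k\E[S_{k,n}]\Big)^2\le\sum_k\big(S_{k,n}-\E[S_{k,n}]\big)^2
\]
and $\Var[S_{k,n}]\le nb^2$. For the second, the convexity of $-\log$, together with~\eqref{eq:kkt} and~\eqref{eq:density}, gives
\begin{equation}\label{eq:mean}
\E[S_{k,n}]\le\frac n2\big(I(P,W_k)+C\big)\le Cn .
\end{equation}
The variance of $S_{1,n}-S_{2,n}$ is $nv(P)$, where
\[
v(P)\triangleq\sum_k\sum_xP(x)\Var[\imath_{k,P}(x;Y_k)\mid X=x].
\]
Since $Q_{k,P}\ge Q_k/2$, the function $v$ is smooth on the whole simplex, hence Lipschitz. By~\eqref{eq:var}, $v(P^*)=2\pi\theta^2$. Writing $\rho\triangleq\|P-P^*\|$, we get $\sqrt{v(P)/(2\pi)}\ge\theta-c\rho$. (This is trivial if $\theta=0$; otherwise use $|\sqrt z-\theta|\le|z-\theta^2|/\theta$.) The possible loss in variance is offset by a loss in mutual information, as quantified by the next lemma, which is proved in the Appendix.

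\begin{lemma}\label{lem:quad}
There is a constant $a>0$ such that $\sum_k(C-I(P,W_k))\ge a\|P-P^*\|^2$ for every input distribution $P$.
\end{lemma}

Take expectations in~\eqref{eq:deficit} and apply~\eqref{eq:mean}, Lemma~\ref{lem:quad}, and~\eqref{eq:clt}. This yields
\[
\E[R_n]\ge\frac a4\,n\rho^2+\sqrt n\,(\theta-c\rho)-2b .
\]
The terms containing $\rho$ form a quadratic in $\rho\sqrt n$ that is bounded below. This proves~\eqref{eq:moments}.

\subsection{The decoder that is behind}\label{sec:B}
Let $\kappa$ be the index minimizing $S_{k,n}$, with $\kappa=1$ in case of a tie, and put $\Delta_t\triangleq S_{\kappa,t}-S_{\kappa,n}$ for $t\ge n$. In the joint filtration of the two output sequences, $\kappa$ is known at time $n$, so $\sigma_\kappa$ is a stopping time. It satisfies $\sigma_\kappa-n\le(\tau-n)^+$ and therefore has finite mean.

By~\eqref{eq:kkt}, $\Delta_t-C(t-n)$ is a supermartingale with bounded increments. Also, $e^{-\Delta_t}$ is a nonnegative supermartingale, because
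\[
\E\big[e^{-\imath_k(x_i;Y_{k,i})}\big]=\sum_{y:\,W_k(y|x_i)>0}Q_k(y)\le1 .
\]
Optional stopping for both processes and the inequality $z^+\le z+e^{-z}$ give
\[
\E[\Delta_{\sigma_\kappa}^+]\le C\,\E[(\tau-n)^+]+1 .
\]
On $G$ we have $\Delta_{\sigma_\kappa}\ge\gamma-\min_kS_{k,n}=\gamma-Cn+R_n$. Consequently,
\begin{equation}\label{eq:lag}
C\,\E[(\tau-n)^+]\ge\E[(\gamma-Cn+R_n)\ind_G]-1 .
\end{equation}

\subsection{Proof of~\eqref{eq:key}}\label{sec:C}
Let $p\triangleq\Pr[G]=p_1p_2$, and let $r\triangleq p_1(1-p_2)+p_2(1-p_1)$ be the probability that exactly one of $A_1,A_2$ occurs. Then
\begin{equation}\label{eq:pr}
p+\frac r2=\frac{p_1+p_2}2,\qquad
p(1-p)\le p_1p_2\big((1-p_1)+(1-p_2)\big)\le r .
\end{equation}
Since $\tau\ge n\ind_{A_1\cup A_2}+(\tau-n)^+$ and $\Pr[A_1\cup A_2]=p+r$, the bound~\eqref{eq:lag} implies
\begin{equation}\label{eq:split}
C\,\E[\tau]\ge p\gamma+Cnr+\E[R_n\ind_G]-1 .
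\end{equation}
Apply the Cauchy--Schwarz inequality to the covariance of $R_n$ and $\ind_G$. With~\eqref{eq:moments} and~\eqref{eq:pr}, we obtain
\[
\E[R_n\ind_G]\ge p\,\E[R_n]-\sqrt{\Var[R_n]\,p(1-p)}
\ge p\,\theta\sqrt n-c-b\sqrt{2nr}.
\]
Finally, $b\sqrt{2nr}\le Cnr/4+2b^2/C$. Substituting into~\eqref{eq:split} gives
\[
C\,\E[\tau]\ge p(\gamma+\theta\sqrt n)+\frac34Cnr-c
\ge\Big(p+\frac r2\Big)(\gamma+\theta\sqrt n)-c,
\]
where the last step uses the hypothesis $\gamma+\theta\sqrt n\le\frac32Cn$. By~\eqref{eq:pr}, this is~\eqref{eq:key}.

\subsection{Averaging over the codewords}\label{sec:D}
We now remove the conditioning, so that $S_{k,t}$ and $A_k$ refer to the random transmitted codeword. The constant in~\eqref{eq:key} does not depend on $(u,j)$. It therefore remains to show that
\begin{equation}\label{eq:PA}
1-\Pr[A_k]\le\epsilon+\frac{(n+1)^{|\cX|}e^\gamma}{M}+\eta(n,\gamma).
\end{equation}
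If $A_k$ fails, then at least one of the events
\[
\{\hat J_k\ne J\},\qquad
\{\hat J_k=J,\ S_{k,\sigma_k}<\gamma\},\qquad
\{S_{k,n}\ge\gamma\}
\]
occurs. The first has probability at most $\epsilon$. The third has probability at most $\eta(n,\gamma)$, by Hoeffding's inequality given $(U,J)$, the bound~\eqref{eq:mean}, and $\gamma\ge Cn$.

For the second event, fix $U=u$. Let $\mathcal D_j\subseteq\mathcal Y_k^\infty$ be the set of output sequences on which decoder $k$ stops and outputs $j$. These sets are disjoint. Let $P_j$ be the type of the first $n$ symbols of codeword $j$, and let $\mathbb Q_P\triangleq Q_{k,P}^{\,n}\times Q_k^\infty$, a probability measure on $\mathcal Y_k^\infty$. Given $J=j$, a string $y^t$ with $t\ge n$ has probability $e^{S_{k,t}}\mathbb Q_{P_j}(y^t)$. Sum this identity over the possible values of $Y_k^{\sigma_k}$ for which $\hat J_k=j$ and $S_{k,\sigma_k}<\gamma$. These strings define disjoint cylinders inside $\mathcal D_j$, so
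\[
\Pr[\hat J_k=J,\ S_{k,\sigma_k}<\gamma\mid U=u]
\le\frac{e^\gamma}{M}\sum_j\mathbb Q_{P_j}(\mathcal D_j)
\le\frac{e^\gamma}{M}\sum_P\sum_j\mathbb Q_P(\mathcal D_j)
\le\frac{(n+1)^{|\cX|}e^\gamma}{M}.
\]
Here $P$ runs over the at most $(n+1)^{|\cX|}$ types of length $n$. This proves~\eqref{eq:PA} and Theorem~\ref{thm:conv}.

\section{Asymptotic Analysis: Converse Bound}\label{sec:asconv}
Write $L\triangleq\log M$, and let
\[
\psi(L)\triangleq L+\theta\sqrt{L/C},\qquad
\Lambda\triangleq\frac{Cl}{1-\epsilon},\qquad
L_0\triangleq\Lambda-\theta\sqrt{\Lambda/C}=\frac{Cl}{1-\epsilon}-\Xia\sqrt l .
\]
Then $\psi'\ge1$. For large $l$,
\begin{equation}\label{eq:psi}
0\le\Lambda-\psi(L_0)=\frac{\theta}{\sqrt C}\big(\sqrt\Lambda-\sqrt{L_0}\big)=\cO(1).
\end{equation}
Given an $(l,M,\epsilon)$-VLSF code with $L$ large, choose
\[
n=\Big\lfloor\frac{L-\sqrt L\log L}{C}\Big\rfloor,\qquad
\gamma=L-|\cX|\log(n+1)-\log L .
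\]
As $L\to\infty$, we have $\gamma-Cn\sim\sqrt L\log L$ and $\gamma+\theta\sqrt n=\psi(L)+\cO(\log L)$. Hence, for large $L$, the hypothesis of Theorem~\ref{thm:conv} holds and $\eta(n,\gamma)\le1/L$. The theorem gives $Cl\ge(1-\epsilon-2/L)(\gamma+\theta\sqrt n)-c$, and so
\[
\psi(L)\le\Lambda+\cO(\log L).
\]
This forces $L=\cO(l)$. By~\eqref{eq:psi}, it follows that $\psi(L)\le\psi(L_0)+\cO(\log l)$. Since $\psi'\ge1$, we conclude that $L\le L_0+\cO(\log l)$, which is the upper bound in~\eqref{eq:main}.

\section{Asymptotic Analysis: Achievability Bound}\label{sec:asach}
For large $L=\log M$, apply Theorem~\ref{thm:ach} with
\[
n=\Big\lceil\frac{L+\sqrt L\log L}{C}\Big\rceil,\qquad
\gamma=L+\log L,\qquad q=\epsilon-\frac2L .
\]
Now $Cn-\gamma\sim\sqrt L\log L$, so again $\eta(n,\gamma)\le1/L$ and $\gamma+\theta\sqrt n=\psi(L)+\cO(\log L)$. The resulting code has error probability at most $\epsilon$. Its average blocklength is at most
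\[
\frac{1-\epsilon}{C}\big(\psi(L)+c_1\log L\big),
\]
where $c_1>0$ depends only on the channel and on $\epsilon$. Given a large $l$, take $M=\lfloor\exp(L_0-c_1\log L_0)\rfloor$. From $\psi'\ge1$ and~\eqref{eq:psi}, we get $\psi(L)+c_1\log L\le\psi(L_0)\le\Lambda$, so the average blocklength is at most $l$. Since $L=L_0-\cO(\log l)$, the lower bound in~\eqref{eq:main} follows.

\appendix[Proof of Lemma~\ref{lem:quad}]
For $w\in\mathbb R^{\cX}$, let $\lambda_k(w)\triangleq\sum_xw(x)(C-d_k(x))$. By~\eqref{eq:kkt}, $\lambda_k(P^*)=0$, and hence $\lambda_k(P-P^*)=\lambda_k(P)\in[0,C]$ for every distribution $P$. The identity $I(P,W_k)=\sum_xP(x)d_k(x)-D(PW_k\|Q_k)$ then becomes
\begin{equation}\label{eq:gap}
C-I(P,W_k)=D(PW_k\|Q_k)+\lambda_k(P-P^*).
\end{equation}
By Pinsker's inequality, $\sum_k(C-I(P,W_k))\ge\Gamma(P-P^*)$, where $\Gamma$ is the quadratic form
\[
\Gamma(w)\triangleq\sum_k\Big(\frac12\|wW_k\|_2^2+\frac{\lambda_k(w)^2}{C}\Big)
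\]
and $\|\cdot\|_2\le\|\cdot\|$ is the Euclidean norm.

Every difference $P-P^*$ lies in the closed cone $\mathcal K$ of vectors $w$ that sum to zero and satisfy $w(x)\ge0$ whenever $P^*(x)=0$. Suppose that $w\in\mathcal K$ and $\Gamma(w)=0$. For small $t>0$, the vector $P^*+tw$ is a probability distribution, and by~\eqref{eq:gap} it achieves $C$ on both channels. The uniqueness of $P^*$ gives $w=0$. So $\Gamma$ has a positive minimum $a$ on the compact set $\{w\in\mathcal K:\|w\|=1\}$, and the lemma follows by homogeneity.

\end{document}
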